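# A short proof of the Delcroix–Hultgren criterion on horosymmetric Fano manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delcroix and Hultgren showed that a barycenter condition decides the solvability of a coupled, weighted and twisted system of complex Monge–Ampère equations on a horosymmetric Fano manifold. We give a short proof of their full theorem. One integral inequality, obtained by integrating by parts against the dilation vector field, replaces the Wang–Zhu analysis of minimum points and sublevel sets. The proof does not use their concavity assumption on the weights.

## 1. The theorem

### Setting

The setting is that of [DH]. Write $dd^c=\sqrt{-1}\partial\bar\partial$, and normalize classes so that Ricci forms represent $c_1(X)$.

Let $X$ be a Fano manifold of dimension $n$, horosymmetric under a connected reductive group $G$. Thus there is an open orbit $G\cdot o$ with isotropy algebra $\mathfrak p^u\oplus\mathfrak l^\sigma$, where $\mathfrak p=\mathfrak p^u\oplus\mathfrak l$ is parabolic and $\sigma$ is an involution of the Levi factor $\mathfrak l$. Fix a maximal $\sigma$-split torus $T_s$, a $\sigma$-stable maximal torus $T\supset T_s$, and a compatible maximal compact subgroup $K\subset G$, as in [D2]. We use the following notation.

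- $\mathfrak a=\mathfrak t_s\cap\sqrt{-1}\,\mathfrak k$ has dimension $r$ and carries a fixed Euclidean norm. Its pairing with $\mathfrak a^*$ is written $p\cdot x$.
- $\Phi_{Q^u}$ consists of the negatives of the roots of $\mathfrak p^u$. The set $\Phi_s^+$ consists of the positive roots of $\mathfrak l$ not fixed by $\sigma$, for an ordering with $-\sigma\Phi_s^+=\Phi_s^+$. Together these are $n-r$ roots, and $2\rho_H\in\mathfrak a^*$ is the restriction of their sum.
- $P_{DH}(q)=\prod_{\alpha\in\Phi_{Q^u}\cup\Phi_s^+}\kappa(\alpha,q)$, where $\kappa$ is the Killing form.
- $\mathfrak a^+=\{x:\beta(x)>0\text{ for all }\beta\in\Phi_s^+\}$ is the open chamber, and $\bar C^+\subset\mathfrak a^*$ is the corresponding closed chamber. The dual cone $(\bar C^+)^\vee\subset\mathfrak a^*$ is generated by the restrictions of the roots in $\Phi_s^+$.

Let $\theta_1,\dots,\theta_k$ be $K$-invariant Kähler forms and $\gamma\ge0$ a closed $K$-invariant $(1,1)$-form, with $[\gamma]+\sum[\theta_i]=c_1(X)$. These classes are assumed *admissible*: they lie in the real span of the line bundles that are trivial on the symmetric fiber of the open orbit. Let $\Omega$ be the volume form of mass one with $\operatorname{Ric}\Omega=\gamma+\sum\theta_i$. It is called $\theta_0^n$ in [DH].

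Let $V_i$ be real holomorphic vector fields commuting with $G$, such that the flow of $JV_i$ lies in $K$. Define $f_i$ by $L_{V_i}\theta_i=dd^cf_i$ and $\int f_i\theta_i^n=0$. Let $h_i:\mathbb R\to\mathbb R$ be smooth, with $\int e^{h_i(f_i)}\theta_i^n=1$.

The unknowns are smooth $K$-invariant functions $\phi_i$ with $\omega_i=\theta_i+dd^c\phi_i>0$. With $m_i=f_i+V_i\phi_i$, the system is
$$e^{h_i(m_i)}\,\omega_i^n=e^{-t\sum_l\phi_l}\,\Omega,\qquad i=1,\dots,k.\tag{1}$$

Let $\Delta_i,\Delta_\gamma\subset\mathfrak a^*$ be the toric polytopes of $[\theta_i]$ and $[\gamma]$. They are translated so that $\Delta_\gamma+\sum\Delta_i$ is the canonical toric polytope $\Delta_{ac}$ of $-K_X$. Let $\chi_i$ be the isotropy character of $[\theta_i]$, and let $\ell_i$ be the affine function on $\mathfrak a^*$ attached to $V_i$ (see (4) below). Put
$$\Delta_i^+=\Delta_i\cap\bar C^+,\qquad P_i(p)=P_{DH}(\chi_i+p).$$
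Let $\lambda_i$ be the probability measure on $\Delta_i^+$ proportional to $e^{h_i\circ\ell_i}P_i\,dp$. Let $b_i$ be its barycenter, and put $b=\sum b_i$. Finally, set
$$\Sigma_t=tb+(1-t)\sum_i\Delta_i+\Delta_\gamma-2\rho_H-(\bar C^+)^\vee .$$

**Theorem.** *Let $t\in[0,1]$. The system (1) has a solution if and only if $0\in\operatorname{Relint}\Sigma_t$.*

For concave $h_i$ this is the main theorem of Delcroix and Hultgren [DH, Theorem 1.2].

### Previous proofs

The proof in [DH] is the only one of the full statement that we know. It develops the method of Wang and Zhu [WZ], following Donaldson [Do], Delcroix [D1] and Hultgren [Hu]. The system becomes a real Monge–Ampère system with right side $e^{-\nu}$. One bounds the volume of a sublevel set of $\nu$ from both sides, bounds $\min\nu$, and proves uniform linear growth away from the minimum point. One then assumes that the minimum point escapes to infinity and reaches a contradiction by a concentration argument. The continuity method also needs a Weitzenböck formula for openness and a separate $C^0$ estimate at $t=0$.

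Two other methods cover special cases, and also apply to singular varieties.

- Variational proofs treat $k=1$ on toric varieties [BB] and group compactifications [LTZ]. They need properness of the Ding functional, and existence and regularity of weak minimizers.
- K-stability proofs treat $k=1$, $\gamma=0$, $t=1$ in the spherical setting [D3, LLW], with general weights in [LLW]. They rest on the Yau–Tian–Donaldson theorems of [DS, HL].

Bonnet and Rubinstein [BR] recently gave a different proof of the Wang–Zhu growth estimate for the moment measure equation.

### What is new

The new step is inequality (9), whose right side does not involve the solution. For $t<1$ it bounds the first moment of $e^{-\nu}$ at once, including at $t=0$. A few more lines give a uniform bound as $t\to1$. This replaces all the sublevel set, growth and concentration estimates. Existence then follows from the Leray–Schauder theorem, so we never linearize the system.

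Several ingredients are borrowed.

- The translation identity (8) and the use of Morrey's inequality come from [WZ, Do]. The accompanying use of Hölder's inequality comes from [DH].
- The dilation identity is familiar for log-concave measures [Fr, CK].
- Inequality (7) is an elementary variant of Santambrogio's bound for a first moment by a maximal correlation [Sa].
- The Chern–Lu inequality was used by Jubert and Pan [JP] to obtain the Laplacian estimate for weighted solitons without concavity. We apply it to each equation of the system.

Like [DH], we use Delcroix's description of invariant metrics, Yau's theorem and Y. Wang's $C^{2,\alpha}$ estimate. Outside results are stated where they are used. No lemma of [DH] is used.

If $r=0$, then $K$ is transitive, $\phi_i=0$ solves (1), and $\Sigma_t=\{0\}$. So assume $r\ge1$. The letters $c,C$ denote positive constants depending only on the data and $t$.

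## 2. Passing to the chamber

Define $\iota:\mathfrak a\otimes\mathbb C\to X$ by $\iota(z)=\exp(-z/2)\cdot o$. On $\mathfrak a^+$ put
$$j(x)=-2\rho_H\cdot x-\sum_{\beta\in\Phi_s^+}\log\bigl(1-e^{-2\beta(x)}\bigr).$$
This function is convex and tends to $+\infty$ at the walls. Moreover
$$j(x)\ge-2\rho_H\cdot x,\qquad dj(x)\in-2\rho_H-(\bar C^+)^\vee.\tag{2}$$
Let $dV$ be the volume element at $\iota(x)$ obtained by translating a fixed one at $o$ by $\exp(-x/2)$. Write $v_\Delta$ for the support function of $\Delta$.

We use the following facts from [D2, §1, §5 and Theorem A]. The variable there is $a=-x/2$.

**(H1)** The set $K\cdot\iota(\mathfrak a^+)$ is dense in $X$.

**(H2)** Let $\omega$ be a $K$-invariant Kähler form in an admissible class with toric polytope $\Delta$ and isotropy character $\chi$. It has a smooth *toric potential* $u:\mathfrak a\to\mathbb R$, invariant under the restricted Weyl group, with $\iota^*\omega=dd^c(u\circ\operatorname{Re})$ and $d^2u>0$. The function $u-v_\Delta$ is bounded, and $du$ maps $\mathfrak a^+$ diffeomorphically onto $\operatorname{Int}(\Delta\cap\bar C^+)$. Adding $dd^c\phi$ to $\omega$ adds $\phi\circ\iota$ to $u$.

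**(H3)** Along $\iota(\mathfrak a^+)$,
$$\omega^n=\mathrm{const}\cdot e^{j}\,P_{DH}(\chi+du)\,\det(d^2u)\,dV.\tag{3}$$

These facts are stated in [D2] for line bundles. They extend to real classes because $\omega$ is a positive combination of invariant Kähler forms in integral admissible classes. Indeed, $u$, $\chi$ and $\Delta$ are additive, and both sides of (3) are polynomial in the coefficients.

Let $u_i^0$ be the toric potential of $\theta_i$. Put $u^0=\sum u_i^0$ and $u_i=u_i^0+\phi_i\circ\iota$. By definition, the canonical toric potential $u_{ac}$ of the Kähler form $\operatorname{Ric}\Omega$ is given by $\Omega=e^{-u_{ac}}dV$. Set $w=u_{ac}-u^0$. Then $w$ is convex because $\gamma\ge0$, and $w-v_{\Delta_\gamma}$ is bounded by (H2). Hence $dw$ takes values in $\Delta_\gamma$.

The field $V_i$ is induced by a central element of $\sqrt{-1}\,\mathfrak k$. Since $\mathfrak t^\sigma$ acts trivially on the image of $\iota$, the field $V_i$ is $\iota$-related to a constant field $\eta_i\in\mathfrak a$. The function $f_i\circ\iota-du_i^0\cdot\eta_i$ is pluriharmonic and depends only on $\operatorname{Re}z$, so it is affine. It is bounded, so it is a constant $a_i$. Therefore
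$$m_i\circ\iota=\ell_i(du_i),\qquad\text{where }\ \ell_i(p)=p\cdot\eta_i+a_i.\tag{4}$$
In particular $|m_i|\le C$ on $X$, by (H1) and (H2).

For $s,\tau\in[0,1]$, consider the auxiliary system
$$e^{sh_i(m_i)}\omega_i^n=c_i\,e^{-\tau\sum_l\phi_l}\,\Omega,\qquad\phi_i(o)=0,\tag{$E_{s,\tau}$}$$
in which the numbers $c_i>0$ are also unknown. Given a solution, put
$$\nu=\tau\sum_iu_i+(1-\tau)u^0+w+j .$$
By (3) and (4), on $\mathfrak a^+$ we have
$$\bigl(e^{sh_i\circ\ell_i}P_i\bigr)(du_i)\,\det(d^2u_i)=\mathrm{const}\cdot e^{-\nu}.$$
The change of variables $p=du_i(x)$ shows that $e^{-\nu}$ is integrable. Let $\mu$ be the probability measure on $\mathfrak a^+$ proportional to $e^{-\nu}dx$. It is log-concave, and
$$(du_i)_*\mu\ \text{ is the probability measure on }\Delta_i^+\text{ proportional to }e^{sh_i\circ\ell_i}P_i\,dp.\tag{5}$$
For $s=1$ this measure is $\lambda_i$.

## 3. The main inequality, and necessity

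Separate the known part of $\nu$ from the unknown part:
$$\nu=\psi_\tau+\tau\sum_i(u_i-b_i\cdot x),\qquad \psi_\tau=\tau\,b\cdot x+(1-\tau)u^0+w+j.$$
The function $\psi_\tau$ does not depend on the solution. It is convex and tends to $+\infty$ at the walls. By (2), (H2) and the properties of $w$, for all $x\in\mathfrak a^+$,
$$d\psi_\tau(x)\in\Sigma_\tau,\qquad\text{and}\qquad\psi_\tau(x)\ge p\cdot x-C\quad\text{for all }p\in\Sigma_\tau.\tag{6}$$

Let $u_i^*$ be the Legendre transform of $u_i$. It is bounded on $\Delta_i$ by (H2). Define
$$D_i(x)=\int\bigl(u_i(x)+u_i^*(p)-p\cdot x\bigr)\,d\lambda_i(p).$$
The integrand is nonnegative by Young's inequality, so $D_i\ge0$. Since a sum of two nonnegative numbers dominates their difference,
$$D_i(x)+D_i(y)\ge\int\bigl|u_i(x)-u_i(y)-p\cdot(x-y)\bigr|\,d\lambda_i(p)\ge c\,|x-y|.\tag{7}$$
The last step holds because the $L^1(\lambda_i)$ norm is a norm on the finite-dimensional space of affine functions of $p$. In particular, $c$ does not depend on $u_i$.

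Fix a point $x_0\in\mathfrak a^+$.

**Lemma 1.** *Suppose $s=1$ or $\tau=0$. Every solution of $(E_{s,\tau})$ satisfies*
$$\int d\psi_\tau\,d\mu=0,\tag{8}$$
$$\int\Bigl(\psi_\tau+\tau\sum_iD_i\Bigr)d\mu\le r+\psi_\tau(x_0).\tag{9}$$

*Proof.* Apply the divergence theorem on $\mathfrak a^+$ to $e^{-\nu}\xi$, for constant $\xi$, and to $e^{-\nu}(x-x_0)$. This gives
$$\int d\nu\,d\mu=0,\qquad\int d\nu(x)\cdot(x-x_0)\,d\mu=r.\tag{10}$$

To justify this, write $e^{-\nu}=e^{-\tilde\nu}\prod_\beta(1-e^{-2\beta})$, where $\tilde\nu$ is smooth on $\mathfrak a$ with bounded gradient. Thus $e^{-\nu}$ is smooth up to the walls and vanishes on them. Also, both it and its gradient are $O(e^{-\nu(x+x_0)})$ on $\mathfrak a^+$. This bound decays exponentially, as does every log-concave probability density [BGVV, Lemma 2.2.1]. No uniformity is needed here.

Now $d\nu=d\psi_\tau+\tau\sum(du_i-b_i)$. If $\tau=0$, the last term is absent. If $s=1$, then (5) gives $\int(du_i-b_i)\,d\mu=0$. Together with (5) and the identity $du_i(x)\cdot x=u_i(x)+u_i^*(du_i(x))$, this gives
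$$\int(du_i-b_i)\cdot(x-x_0)\,d\mu=\int(u_i-b_i\cdot x)\,d\mu+\int u_i^*\,d\lambda_i=\int D_i\,d\mu .$$
In either case, (10) becomes (8) and
$$\int\Bigl(d\psi_\tau(x)\cdot(x-x_0)+\tau\sum_iD_i\Bigr)d\mu=r .$$
By convexity, $d\psi_\tau(x)\cdot(x-x_0)\ge\psi_\tau(x)-\psi_\tau(x_0)$. This proves (9). ∎

**Proof of necessity.** A solution of (1) gives a solution of $(E_{1,t})$ after adding constants. Suppose $0\notin\operatorname{Relint}\Sigma_t$. Then some $\xi\in\mathfrak a$ is nonpositive on $\Sigma_t$ and not identically zero there.

By (6) and (8), the function $d\psi_t\cdot\xi$ is nonpositive with $\mu$-mean zero, so it vanishes on $\mathfrak a^+$. Hence $\psi_t$ is constant on $(x_0+\mathbb R\xi)\cap\mathfrak a^+$. Since $\psi_t$ blows up at the walls, this intersection is the whole line. By (6), every $p\in\Sigma_t$ is bounded above on that line. Thus $p\cdot\xi=0$ for all $p\in\Sigma_t$, a contradiction. ∎

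## 4. The uniform estimate

From now on assume $0\in\operatorname{Relint}\Sigma_t$. Consider the path of parameters
$$\Gamma=\{(s,0):0\le s\le1\}\ \cup\ \{(1,\tau):0\le\tau\le t,\ \tau<1\}.$$
The value $\tau=1$ must be left out, since already on $\mathbb P^1$ the Kähler–Einstein potentials form an unbounded family.

**Proposition 2.** *If $(s,\tau)\in\Gamma$, every solution of $(E_{s,\tau})$ satisfies $|\phi_i|\le C$.*

*Proof.* **Step 1: $\int|x|\,d\mu\le C$.**

Put $g(x)=u^0(x)-b\cdot x$, so that $\psi_\tau=\psi_t+(t-\tau)g$. The function $g$ is convex with bounded gradient. Since $b$ is interior to $\sum\Delta_i$, we have $g(x)\ge c|x|-C$.

Let $N\subset\mathfrak a$ be the annihilator of $\Sigma_t$. By hypothesis, $\Sigma_t$ contains a ball about $0$ in its linear span. So (6) gives $\psi_t(x)\ge c\operatorname{dist}(x,N)-C$. Inserting these two lower bounds in (9), we get
$$\int\Bigl(\operatorname{dist}(x,N)+(t-\tau)|x|+\tau D_1(x)\Bigr)d\mu\le C.\tag{11}$$
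If $t<1$, then $\Sigma_t$ has nonempty interior, so $N=0$ and (11) proves the claim. It also proves the claim if $t=1$ and $\tau\le\frac12$.

Suppose $t=1$ and $\frac12<\tau<1$. By (11), some point $y$ satisfies $\operatorname{dist}(y,N)+D_1(y)\le C$. Let $\xi$ be the point of $N$ nearest to $y$. Then (7) and (11) give
$$\int|x-\xi|\,d\mu\le C.$$
Since $d\psi_1$ takes values in $\Sigma_1$, it annihilates $\xi$. So (8) gives $(1-\tau)\int dg\cdot\xi\,d\mu=0$, and we may cancel $1-\tau$. By convexity of $g$,
$$\int\bigl(g(x)-g(0)\bigr)d\mu\le\int dg(x)\cdot x\,d\mu=\int dg(x)\cdot(x-\xi)\,d\mu\le C.$$
As $g(x)\ge c|x|-C$, the claim follows.

**Step 2: from the first moment to the potentials.**

Borell's lemma [BGVV, Theorem 2.4.6] says that every log-concave probability measure satisfies $(\int|x|^qd\mu)^{1/q}\le C_q\int|x|\,d\mu$ for $q\ge1$, with $C_q$ depending only on $q$. Take $q=2r(n+1)$. Since $du_i^*$ is the inverse of $du_i$, and $h_i\circ\ell_i$ is bounded on $\Delta_i^+$, (5) gives
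$$\int_{\Delta_i^+}|du_i^*|^qP_i\,dp\le C\int|x|^q\,d\mu\le C.$$
The polynomial $P_i$ is positive on $\operatorname{Int}\Delta_i^+$ by (3). It is a product of $n-r<n$ affine functions, so $P_i^{-1/n}$ is integrable on $\Delta_i^+$. By Hölder's inequality,
$$\int_{\Delta_i^+}|du_i^*|^{2r}dp\le\Bigl(\int_{\Delta_i^+}|du_i^*|^qP_i\,dp\Bigr)^{\frac1{n+1}}\Bigl(\int_{\Delta_i^+}P_i^{-1/n}dp\Bigr)^{\frac n{n+1}}\le C.$$
Since $2r>r$, Morrey's inequality bounds the oscillation of $u_i^*$ on the convex domain $\operatorname{Int}\Delta_i^+$.

For $x\in\mathfrak a^+$, (H2) gives $u_i(x)=\sup_{p\in\operatorname{Int}\Delta_i^+}\bigl(p\cdot x-u_i^*(p)\bigr)$, and likewise for $u_i^0$. Hence, by (H1),
$$\operatorname{osc}_X\phi_i=\operatorname{osc}_{\mathfrak a^+}(u_i-u_i^0)\le\operatorname{osc}_{\operatorname{Int}\Delta_i^+}\bigl(u_i^*-(u_i^0)^*\bigr)\le C.$$
Since $\phi_i(o)=0$, the proposition follows. ∎

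## 5. Higher estimates and existence

Let $Z_i$ be the $(1,0)$-part of $V_i$. For every $K$-invariant Kähler potential $\phi_i$,
$$Z_i\lrcorner\,\omega_i=\tfrac{\sqrt{-1}}2\,\bar\partial m_i.\tag{12}$$
Indeed, $L_{V_i}\omega_i=dd^cm_i$ and $L_{JV_i}\omega_i=0$, so the two sides differ by a closed $(0,1)$-form. Such a form vanishes on a Fano manifold.

**Proposition 3.** *The solutions of $(E_{s,\tau})$ with $(s,\tau)\in\Gamma$ satisfy $c\,\theta_i\le\omega_i\le C\theta_i$ and are uniformly bounded in $C^\infty(X)$.*

*Proof.* The functions $m_i$ and $\phi_i$ are uniformly bounded. Integrating the equation bounds $|\log c_i|$, and hence $|\log(\omega_i^n/\theta_i^n)|\le C$.

Fix $i$, drop it from the notation, and put $S=\operatorname{tr}_\omega\theta$. The Chern–Lu inequality (see [Ru, §7]) states that
$$\operatorname{tr}_\omega dd^c\log S\ge\frac{\langle\operatorname{Ric}\omega,\theta\rangle_\omega}{S}-BS,$$
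where $B\ge0$ depends only on $\theta$. The equation gives
$$\operatorname{Ric}\omega=s\,dd^ch(m)+\gamma+\sum_l\bigl(\tau\omega_l+(1-\tau)\theta_l\bigr)\ge sh'(m)L_V\omega+sh''(m)\sqrt{-1}\,\partial m\wedge\bar\partial m .$$
Differentiating $S$ along $V$, and using (12), we find
$$\langle L_V\omega,\theta\rangle_\omega=\operatorname{tr}_\omega L_V\theta-VS,\qquad\langle\sqrt{-1}\,\partial m\wedge\bar\partial m,\theta\rangle_\omega=4|Z|_\theta^2 .$$
Here $|\operatorname{tr}_\omega L_V\theta|\le CS$, while $|Z|_\theta$, $h'(m)$ and $h''(m)$ are bounded. So the operator $\mathcal L=\operatorname{tr}_\omega dd^c+sh'(m)V$ satisfies
$$\mathcal L\log S\ge-C-\frac CS-BS,\qquad\mathcal L\phi=n-S+sh'(m)(m-f)\le C-S.$$
At a maximum point of $\log S-(B+1)\phi$ we obtain $0\ge S-C-C/S$, so $S\le C$ there. By Proposition 2, $S\le C$ everywhere. Together with the bound on $\omega^n/\theta^n$, this gives $c\,\theta\le\omega\le C\theta$.

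Every $\phi_i$ now has bounded Laplacian, so it is bounded in $C^{1,1/2}$. By the equation, $\log(\omega_i^n/\theta_i^n)$ is bounded in $C^{0,1/2}$. Wang's theorem [Wa] says that bounds on a potential, its Laplacian, and a Hölder norm of the logarithm of its Monge–Ampère density imply a $C^{2,\alpha}$ bound for some $\alpha>0$. Differentiating the equations and applying Schauder estimates then bounds all derivatives. ∎

**Proof of sufficiency.** We use two classical theorems.

*Yau's theorem* ([Y]; see [Jo, Chapter 5]). Let $\theta$ be Kähler and $F\in C^{3,1/2}(X)$. There is a unique Kähler potential $\phi\in C^{5,1/2}$ with $\phi(o)=0$ and $(\theta+dd^c\phi)^n=\mathrm{const}\cdot e^F\Omega$. Its norm is bounded in terms of the norm of $F$.

*The Leray–Schauder theorem* [GT, Theorem 11.6]. Let $\mathcal B$ be a Banach space and $\mathcal T:[0,1]\times\mathcal B\to\mathcal B$ a continuous compact map with $\mathcal T_0$ constant. If the fixed points of all the $\mathcal T_\epsilon$ form a bounded set, then $\mathcal T_1$ has a fixed point.

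Let $\mathcal B$ be the space of $k$-tuples of $K$-invariant $C^{4,1/2}$ functions. For $\varphi\in\mathcal B$, define $\mathcal T_{s,\tau}(\varphi)=(\phi_i)$ by applying Yau's theorem to each $\theta_i$, with
$$F_i=-sh_i(f_i+V_i\varphi_i)-\tau\sum_l\varphi_l .$$
The $\phi_i$ are $K$-invariant by uniqueness. The map $(s,\tau,\varphi)\mapsto\mathcal T_{s,\tau}(\varphi)$ sends bounded sets to bounded sets of $C^{5,1/2}$, so it is compact. Compactness and uniqueness imply that it is continuous. The map $\mathcal T_{0,0}$ is constant.

Fixed points of $\mathcal T_{s,\tau}$ are smooth by elliptic regularity and solve $(E_{s,\tau})$. By Proposition 3 they are bounded along $\Gamma$. Applying the Leray–Schauder theorem to initial arcs of $\Gamma$, we solve $(E_{1,\tau})$ for every $\tau\le t$ with $\tau<1$. If $t=1$, let $\tau\to1$ and use Proposition 3 to extract a smooth limit with $\omega_i\ge c\,\theta_i$. In all cases $(E_{1,t})$ has a solution.

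It remains to remove the constants $c_i$. The first variation of $\int e^{h_i(m_i)}\omega_i^n$ in a $K$-invariant direction $v$ is
$$\int\bigl(\operatorname{tr}_{\omega_i}dd^cv+h_i'(m_i)V_iv\bigr)e^{h_i(m_i)}\omega_i^n,$$
which vanishes by (12) and integration by parts. So $\int e^{h_i(m_i)}\omega_i^n=\int e^{h_i(f_i)}\theta_i^n=1$. Integrating $(E_{1,t})$ now shows that
$$c_1=\dots=c_k=\Bigl(\int e^{-t\sum_l\phi_l}\,\Omega\Bigr)^{-1}.$$
If $t=0$, this number is $1$. If $t>0$, replace $\phi_1$ by $\phi_1-t^{-1}\log c_1$. In both cases we obtain a solution of (1). ∎
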